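\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cC{\mathcal C}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\Exp{\operatorname{Exp}}
\def\ez{\epsilon}

\title{\textsc{An explicit test function for transport equations\\
with subexponentially integrable divergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 35F10; Secondary 35A02, 35Q49.}
\footnotetext{\emph{Key words and phrases}. transport equation, uniqueness, unbounded divergence, Young's inequality.}}

\begin{abstract}
We give a short proof of the theorem of Clop, Jiang, Mateu and Orobitg that the problem
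$$\begin{cases}\dfrac{\partial u}{\partial t}+b\cdot\nabla u=0&(0,T)\times\R^n\\ u(0,\cdot)=u_0\in L^\infty&\R^n\end{cases}$$
has exactly one bounded weak solution when $b$ is a $W^{1,1}_{loc}$ field with DiPerna--Lions growth and
$$\div b\in L^1(0,T;L^\infty)+L^1\left(0,T;\Exp\left(\frac{L}{\log L}\right)\right).$$
Uniqueness comes from testing $u^2$ against one explicit, compactly supported function. No $L^p$ theory, backward problem, or Gronwall or Osgood lemma is needed. The same function gives the stability estimate and the extension to $BV$ fields.
\end{abstract}

\section{Introduction}

\noindent
This note deals with bounded solutions of the Cauchy problem
\begin{equation}\label{tran-eq}
\begin{cases}
\dfrac{\partial u}{\partial t}+b\cdot \nabla u=0 & (0,T)\times\R^n,\\
u(0,\cdot)=u_0 & \R^n,
\end{cases}
\end{equation}
where $u_0\in L^\infty$, and both $b$ and $\div b$ lie in $L^1(0,T;L^1_{loc})$. By a \emph{bounded weak solution} we mean a function $u\in L^\infty(0,T;L^\infty)$ such that
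\begin{equation}\label{weak}
\int_{\R^n}u_0\,\varphi(0,\cdot)\,dx+\int_0^T\!\!\int_{\R^n}u\,\big(\partial_t\varphi+\div(b\,\varphi)\big)\,dx\,dt=0
\quad\text{for all }\varphi\in\cC_c^\infty([0,T)\times\R^n).
\end{equation}

\medskip\noindent
DiPerna and Lions \cite{dl89} proved that there is exactly one such solution if $b\in L^1(0,T;W^{1,1}_{loc})$,
\begin{equation}\label{growth}
\frac{|b(t,x)|}{1+|x|}\in L^1(0,T;L^1)+L^1(0,T;L^\infty),
\end{equation}
and $\div b\in L^1(0,T;L^\infty)$. Ambrosio \cite{a04} lowered the regularity to $BV_{loc}$. Unbounded divergences were admitted by Desjardins \cite{d96}, who assumed exponential integrability, and by Mucha \cite{mu10}, who assumed $BMO$ with compact support. Clop, Jiang, Mateu and Orobitg then obtained the following result \cite[Theorem 1]{cjmo}. The Orlicz space in it is defined in Section \ref{prelim}.

\begin{thm}[Clop--Jiang--Mateu--Orobitg]\label{main}
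Suppose that $b\in L^1(0,T;W^{1,1}_{loc})$ has the growth \eqref{growth} and that
\begin{equation}\label{divergence}
\div b\in L^1(0,T;L^\infty)+L^1\left(0,T;\Exp\left(\frac{L}{\log L}\right)\right).
\end{equation}
Then \eqref{tran-eq} has one and only one bounded weak solution for every $u_0\in L^\infty$.
\end{thm}

\noindent
They also showed that uniqueness can fail if $\log L$ is replaced by $\log^\gamma L$ with $\gamma>1$. Their proof of Theorem \ref{main} adds four steps to the DiPerna--Lions commutator lemma:
an existence theory in $L^p\cap L^\infty$;
an interpolation estimate for the norm of $L\log L\log\log L$;
a nonlinear Gronwall argument, which gives uniqueness in $L^p\cap L^\infty$;
and a duality argument with a backward problem, which shows that bounded solutions with zero datum are square integrable.

\medskip\noindent
Two related arguments use weights that decay at infinity. Colombo, Crippa and Spirito \cite{ccs15,ccs16} combine a polynomial weight with a logarithmic renormalization and a truncation of the divergence. They then apply Gronwall's lemma on short time intervals and choose three parameters in turn. Their proof in \cite{ccs16} is written for the continuity equation with divergence in $L^\infty+(BMO\cap L^1)$, and they observe that it extends to $\Exp L$. In \cite{cjmo2} the nonlinear Gronwall argument is run with a Gaussian weight. The resulting theorem does not allow the summand $L^1(0,T;L^1)$ in \eqref{growth}.

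\medskip\noindent
Our aim is to replace all four steps by one pointwise inequality. Write $E(\tau)=\exp(\exp(\exp\tau))$. For a suitable $\beta\in L^1(0,T)$, the compactly supported functions
\begin{equation}\label{test}
\varphi_N(t,x)=\big(m(t)-\log(1+|x|)\big)_+,\qquad m(t)=E\Big(N+10\int_t^T\beta(s)\,ds\Big),
\end{equation}
satisfy
\begin{equation}\label{key}
\partial_t\varphi_N+\div(b\,\varphi_N)\le F,
\end{equation}
where $F\ge0$ is integrable on $(0,T)\times\R^n$ and \emph{does not depend on $N$}. If $u_0=0$, testing the equation for $u^2$ against $\varphi_N$ therefore bounds $\int u^2\varphi_N\,dx$ uniformly in $N$. Since $\varphi_N\to\infty$ everywhere, $u$ must vanish. We include the classical proofs of existence and of the equation for $u^2$, so the proof of Theorem \ref{main} is self-contained.

\medskip\noindent
The ingredients of \eqref{test} and \eqref{key} have precedents. Up to constants, $1/m$ is the comparison function in the Gronwall argument of \cite{cjmo}, and Lemma \ref{young} below is a pointwise form of the Orlicz duality used there. The function $\log(1+|x|)$ is the usual gauge for the growth of trajectories under \eqref{growth}; compare \cite{dl89,acf15}. Testing against approximate solutions of the adjoint equation is Holmgren's principle; see \cite{bdrs15} for its use with continuity equations. A uniform bound on the integral of a quantity that diverges where $u\neq0$ is also the mechanism of \cite{ccs15,ccs16}, inspired by \cite{cdl08}. There the large parameter sits in the renormalization, and here it sits in the test function. What we believe to be new is the choice \eqref{test}, which handles the growth of $b$ and its unbounded divergence at the same time.

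\medskip\noindent
A small change in \eqref{test} gives a stability estimate. Its second part is \cite[Theorem 5]{cjmo}, with $11$ in place of $16e$.

\begin{thm}\label{quant}
Let $b$ be as in Theorem \ref{main}, and split $\div b=B_1+B_2$ so that
$$I=\int_0^T\Big(\|B_1(t,\cdot)\|_{\Exp(\frac{L}{\log L})}+\|B_2(t,\cdot)\|_{L^\infty}\Big)\,dt<\infty.$$
Let $1\le p<\infty$, $u_0\in L^p$ and $\|u_0\|_{L^\infty}\le M$. Then the bounded weak solution of \eqref{tran-eq} satisfies
\begin{equation}\label{linear}
E(N)\,\|u\|^p_{L^\infty(0,T;L^p)}\le E(N+10I)\,\|u_0\|_{L^p}^p+8IM^p\qquad\text{for all }N\ge0.
\end{equation}
If moreover $\|u_0\|_{L^p}$ is nonzero and small enough in terms of $I$, $M$ and $p$, then
\begin{equation}\label{logs}
\left|\log\log\log\frac1{\|u\|^p_{L^\infty(0,T;L^p)}}-\log\log\log\frac1{\|u_0\|^p_{L^p}}\right|\le 11\,I.
\end{equation}
\end{thm}

\noindent
The only derivative of $b$ that enters \eqref{key} is its divergence. Hence Ambrosio's renormalization theorem also lets us recover \cite[Theorem 6]{cjmo}.

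\begin{thm}\label{main-bv}
Theorem \ref{main} remains true with $BV_{loc}$ in place of $W^{1,1}_{loc}$.
\end{thm}

\noindent
Section \ref{prelim} defines the Orlicz space and proves an elementary inequality. Theorem \ref{main} is proved in Section \ref{proof}. Sections \ref{stab} and \ref{bv}, which that proof does not use, treat Theorems \ref{quant} and \ref{main-bv}. Throughout, $r_+=\max\{r,0\}$, and $\nabla$, $D$ and $\div$ act on the space variable.

\section{Orlicz spaces}\label{prelim}

\noindent
As in \cite{cjmo}, put $\log^+s=\max\{1,\log s\}$ and
$$P(s)=\exp\left\{\frac{s}{\log^+s}\right\}-1,\qquad s\ge0.$$
A measurable function $f$ on $\R^n$ belongs to $\Exp(\frac{L}{\log L})$ when
$$\|f\|_{\Exp(\frac{L}{\log L})}=\inf\left\{\lambda>0:\int_{\R^n}P\left(\frac{|f|}{\lambda}\right)dx\le1\right\}<\infty.$$
Since $P$ is increasing,
\begin{equation}\label{lux}
\int_{\R^n}P\left(\frac{|f|}{\lambda}\right)dx\le1\qquad\text{whenever }\lambda>\|f\|_{\Exp(\frac{L}{\log L})}.
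\end{equation}
Apart from this, we only need an inequality of Young type between real numbers. Set
$$\omega(m)=m\,\log m\,\log\log m,\qquad m\ge e^e,$$
and note that $\omega(m)\ge em$.

\begin{lem}\label{young}
For $m\ge e^e$ and $s\ge0$ we have $\ ms\le 8\,\omega(m)+8\,P(s)$.
\end{lem}

\begin{proof}
This is clear for $s\le e$. For $s>e$ put $q=s/\log s$. Then $s\le q^2$, because $\log s\le\sqrt s$. If $q\le2\log m$, then
$$s=q\log s\le 2q\log q\le4\log m\,\log(2\log m)\le8\log m\,\log\log m.$$
Otherwise $m<e^{q/2}$, and so $ms\le e^{q/2}q^2\le8\,e^{q/2}(e^{q/2}-1)\le8\,(e^q-1)=8\,P(s)$.
\end{proof}

\section{Existence and Uniqueness}\label{proof}

\noindent
Call a function $\varphi$ on $[0,T]\times\R^n$ \emph{admissible} if it is continuous and compactly supported, and has weak derivatives $\partial_t\varphi\in L^1$ and $\nabla\varphi\in L^\infty$. The next lemma is the renormalization property from \cite[Section II]{dl89}, and we recall the original argument. It is a local statement, which uses neither \eqref{growth} nor \eqref{divergence}.

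\begin{lem}[DiPerna--Lions]\label{renorm}
Let $b\in L^1(0,T;W^{1,1}_{loc})$, and let $u$ be a bounded weak solution of \eqref{tran-eq}. If $\eta\in\cC^1(\R)$ and $\varphi$ is admissible, then for almost every $\tau\in(0,T)$
\begin{equation}\label{identity}
\int_{\R^n}\eta(u(\tau,\cdot))\,\varphi(\tau,\cdot)\,dx=\int_{\R^n}\eta(u_0)\,\varphi(0,\cdot)\,dx
+\int_0^\tau\!\!\int_{\R^n}\eta(u)\,\big(\partial_t\varphi+\div(b\,\varphi)\big)\,dx\,dt.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho_\ez=\ez^{-n}\rho(\cdot/\ez)$ be a standard mollifier on $\R^n$, and $u_\ez=u*\rho_\ez$. Apply \eqref{weak} to products of $\rho_\ez(x-\cdot)$ with functions of time. This shows that $u_\ez$, redefined on a null set of times, is absolutely continuous in $t$, equals $u_0*\rho_\ez$ at $t=0$, and solves
$$\partial_tu_\ez+b\cdot\nabla u_\ez=r_\ez:=(u\div b)*\rho_\ez+\int_{\R^n}u(t,x-\ez z)\,\frac{b(t,x)-b(t,x-\ez z)}{\ez}\cdot\nabla\rho(z)\,dz.$$
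As $\ez\to0$, the difference quotient tends to $Db\,z$ in $L^1(0,T;L^1_{loc})$, uniformly for $z\in\supp\rho$. The factor $u(t,x-\ez z)$ stays bounded and tends to $u$ locally in measure. Since $\int z_j\,\partial_i\rho\,dz=-\delta_{ij}$, the last integral tends to $-u\div b$, and so $r_\ez\to0$ in $L^1(0,T;L^1_{loc})$.

Multiply the equation by $\eta'(u_\ez)\varphi$ and integrate by parts on $(0,\tau)\times\R^n$. We get \eqref{identity} for $u_\ez$ and $u_0*\rho_\ez$, with the extra term $\int_0^\tau\!\int\eta'(u_\ez)\,r_\ez\,\varphi\,dx\,dt$. This term tends to zero, and the others converge by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: Existence.} This step is also taken from \cite{dl89}. Extend $b$ by zero for $t\notin(0,T)$, mollify it in $(t,x)$, and cut it off for large $|x|$. This gives smooth, compactly supported fields $b_k$ with $b_k\to b$ and $\div b_k\to\div b$ in $L^1(0,T;L^1_{loc})$. The classical solution $u_k$ with field $b_k$ and datum $u_0*\rho_{1/k}$ is constant along characteristics, so $|u_k|\le\|u_0\|_{L^\infty}$. A subsequence converges weakly-$*$ to some $u$ with the same bound. For each test function $\varphi$ we have $\div(b_k\varphi)\to\div(b\varphi)$ in $L^1$, and hence $u$ satisfies \eqref{weak}.

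\medskip\noindent
{\bf Step 2: The inequality \eqref{key}.} Using \eqref{growth} and \eqref{divergence}, write
$$\frac{|b|}{1+|x|}=g_1+g_2,\qquad \div b=B_1+B_2,$$
with $g_1\in L^1(0,T;L^1)$, $B_1\in L^1(0,T;\Exp(\frac L{\log L}))$ and $g_2,B_2\in L^1(0,T;L^\infty)$. Set
$$\beta(t)=1+\|g_2(t,\cdot)\|_{L^\infty}+\|B_1(t,\cdot)\|_{\Exp(\frac L{\log L})}+\|B_2(t,\cdot)\|_{L^\infty},
\qquad F=|g_1|+8\beta\,P\left(\frac{|B_1|}{\beta}\right).$$
By \eqref{lux},
$$\|F\|_{L^1(0,T;L^1)}\le\|g_1\|_{L^1(0,T;L^1)}+8\int_0^T\beta\,dt<\infty.$$

Given $N\ge0$, define $m$ and $\varphi_N$ by \eqref{test}. The function $m$ is absolutely continuous on $[0,T]$, with
$$m\ge e^e\qquad\text{and}\qquad m'=-10\,\beta\,\omega(m).$$
As $\log(1+|x|)$ is Lipschitz and tends to infinity with $|x|$, the function $\varphi_N$ is admissible. Its derivatives vanish almost everywhere on $\{\varphi_N=0\}$, so \eqref{key} holds there. Almost everywhere on $\{\varphi_N>0\}$ we use $\varphi_N\le m$, and then $1\le m\le\omega(m)$, to get
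\begin{align*}
\partial_t\varphi_N+b\cdot\nabla\varphi_N+\varphi_N\div b
&\le m'+\big(|g_1|+\beta\big)+m\big(|B_1|+\beta\big)\\
&\le|g_1|+m|B_1|-8\beta\,\omega(m)\\
&\le F.
\end{align*}
The last inequality is Lemma \ref{young} with $s=|B_1|/\beta$.

\medskip\noindent
{\bf Step 3: Uniqueness.} By linearity, it is enough to consider a bounded weak solution $u$ with $u_0=0$. Lemma \ref{renorm} with $\eta(r)=r^2$, together with \eqref{key}, gives
$$\int_{\R^n}u(\tau,x)^2\,\varphi_N(\tau,x)\,dx\le\|u\|^2_{L^\infty(0,T;L^\infty)}\,\|F\|_{L^1(0,T;L^1)}$$
for almost every $\tau$ and all $N\in\N$. The right-hand side does not depend on $N$, while $\varphi_N$ increases to $+\infty$ at every point. By monotone convergence, $u=0$ almost everywhere.
\end{proof}

\noindent
The two variants stated in \cite[Remarks 2 and 3]{cjmo} follow from the same proof.

\begin{rem}
Consider the equation $\partial_tu+b\cdot\nabla u+cu=f$ with $c,f\in L^1(0,T;L^\infty)$. In Step 1, mollify $c$ and $f$ as well. The bound on $|u_k|$ becomes $(\|u_0\|_{L^\infty}+\|f\|_{L^1(0,T;L^\infty)})\exp\|c\|_{L^1(0,T;L^\infty)}$. For the difference $u$ of two solutions, the proof of Lemma \ref{renorm} gives $r_\ez\to-cu$, which adds $-2cu^2\varphi$ to the last integrand of \eqref{identity} when $\eta(r)=r^2$. Steps 2 and 3 then apply with $B_2-2c$ in place of $B_2$.
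\end{rem}

\begin{rem}
In the definition of $P$, one may replace $\log^+s$ by the product $\ell(s)$ of the first $k$ iterates of $\log^+$. Indeed, $q=s/\ell(s)$ satisfies $s\le Cq^2$, and hence $s\le C'q\,\ell(q)$. The proof of Lemma \ref{young} then works for $\omega(m)=m\log m\,\ell(\log m)$, with a constant $C_k$ in place of $8$. Since $\int^\infty dr/\omega(r)=\infty$, we can define $m(t)$ by
$$\int_{e^e}^{m(t)}\frac{dr}{\omega(r)}=N+(C_k+2)\int_t^T\beta(s)\,ds,$$
and Steps 2 and 3 go through with $F=|g_1|+C_k\beta\,P(|B_1|/\beta)$.
\end{rem}

\section{Stability}\label{stab}

\noindent
To estimate unweighted norms, we flatten the test function.

\begin{proof}[Proof of Theorem \ref{quant}]
Step 1 above gives $|u|\le M$. Identity \eqref{identity} holds for $\eta(r)=|r|^p$; when $p=1$, approximate $\eta$ uniformly by $\cC^1$ functions. For $\delta>0$ put
$$\beta_\delta(t)=\delta\big(1+\|g_2(t,\cdot)\|_{L^\infty}\big)+\|B_1(t,\cdot)\|_{\Exp(\frac L{\log L})}+\|B_2(t,\cdot)\|_{L^\infty},\qquad I_\delta=\int_0^T\beta_\delta\,dt,$$
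and
$$\varphi(t,x)=\left(E\Big(N+10\int_t^T\beta_\delta\,ds\Big)-\delta\log(1+|x|)\right)_+.$$
Now $b\cdot\nabla\varphi\le\delta|g_1|+\beta_\delta$, so the computation of Step 2 yields
$$\partial_t\varphi+\div(b\,\varphi)\le\delta|g_1|+8\beta_\delta\,P(|B_1|/\beta_\delta).$$
By \eqref{identity} and \eqref{lux}, for almost every $\tau$,
$$\int_{\R^n}|u(\tau,x)|^p\big(E(N)-\delta\log(1+|x|)\big)_+dx
\le E(N+10I_\delta)\|u_0\|_{L^p}^p+M^p\big(\delta\|g_1\|_{L^1(0,T;L^1)}+8I_\delta\big).$$
Letting $\delta$ decrease to zero along a sequence, we obtain \eqref{linear}.

For \eqref{logs}, choose $N$ so that $E(N+10I)\|u_0\|_{L^p}^p=1$. If $\|u_0\|_{L^p}$ is small enough, then $N\ge0$ and $E(N)\ge(1+8IM^p)E(N-I)$. Therefore
$$\frac1{E(N+10I)}=\|u_0\|^p_{L^p}\le\|u\|^p_{L^\infty(0,T;L^p)}\le\frac1{E(N-I)}.$$
The upper bound comes from \eqref{linear}. The lower bound follows by letting $\tau\to0$ in \eqref{identity}, with arbitrary time-independent cutoffs $0\le\varphi\le1$. Taking reciprocals and three logarithms gives \eqref{logs}.
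\end{proof}

\section{Extension to BV vector fields}\label{bv}

\noindent
Here we quote Ambrosio's renormalization theorem \cite[Theorem 3.5]{a04}. As usual, $b\cdot\nabla u$ stands for the distribution $\div(bu)-u\div b$.

\begin{thm}[Ambrosio]\label{ambrosio}
Let $J$ be an open interval, and let $b\in L^1_{loc}(J;BV_{loc})$ have distributional divergence in $L^1_{loc}(J\times\R^n)$. If a bounded function $u$ solves $\partial_tu+b\cdot\nabla u=0$ in the sense of distributions on $J\times\R^n$, then so does $\eta(u)$ for every $\eta\in\cC^1(\R)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main-bv}]
Condition \eqref{divergence} implies $\div b\in L^1(0,T;L^1_{loc})$, by \eqref{lux} and Lemma \ref{young} with $m=e^e$. Beyond this, the proof of Theorem \ref{main} uses Sobolev regularity only through \eqref{identity}, so it suffices to establish that identity.

For $t<0$ put $b=0$, $u=u_0$ and $\varphi=\varphi(0,\cdot)$. By \eqref{weak}, $u$ is a distributional solution on $(-1,T)\times\R^n$, and by Theorem \ref{ambrosio} so is $\eta(u)$. We may test the equation for $\eta(u)$ against $\theta(t)\varphi(t,x)$, where $\theta\in\cC_c^\infty(-1,T)$. Indeed, the mollifications of $\theta\varphi$ converge uniformly, their time derivatives converge in $L^1$, and their gradients converge boundedly almost everywhere. Thus $t\mapsto\int\eta(u)\varphi\,dx$ has the integrable weak derivative $\int\eta(u)(\partial_t\varphi+\div(b\varphi))\,dx$. It equals $\int\eta(u_0)\varphi(0,\cdot)\,dx$ for $t<0$, and \eqref{identity} follows.
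\end{proof}

\end{document}
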